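# A direct proof that bounded t-structures of silting-discrete algebras are algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauksztello, Saorín and Zvonareva proved that every bounded t-structure on the bounded derived category of a silting-discrete algebra has a length heart. We prove this from the definitions, using long exact sequences and the nilpotency of the radical. We also give a direct proof of their corollary that the stability manifold is contractible. The same argument shows that it is diffeomorphic to a Euclidean space.

## 1. Introduction

Let $\Lambda$ be a finite-dimensional algebra over an arbitrary field, with $n$ simple modules, and let $\mathsf D=\mathsf D^b(\operatorname{mod}\Lambda)$. The main theorem of [PSZ] and its corollary are as follows.

**Theorem A.** *If $\Lambda$ is silting-discrete, then every bounded t-structure on $\mathsf D$ is algebraic: it is given by a silting object, and its heart is a length category with finitely many simple objects.*

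**Corollary B.** *If $\Lambda$ is silting-discrete, then the stability manifold $\operatorname{Stab}(\mathsf D)$ is contractible.*

### Previous proofs

The proof of Theorem A in [PSZ] has two stages. The first shows that every Happel–Reiten–Smalø (HRS) tilt of an algebraic t-structure is algebraic. It combines three substantial results:

- the Koenig–Yang correspondence between silting objects and algebraic t-structures [KY];
- the bijections between two-term silting objects, support $\tau$-tilting modules and functorially finite torsion classes [AIR, IJY];
- the theorem that all torsion classes of a $\tau$-tilting finite algebra are functorially finite [DIJ].

The second stage constructs a chain of intermediate t-structures, each an HRS tilt of the previous one, ending at the given t-structure.

Adachi, Mizuno and Yang independently proved the theorem in a more general setting, together with a converse [AMY, Theorem 7.1]. They first construct the t-structure of a silting object, and they also draw on HRS tilts and $\tau$-tilting theory. Enomoto gives a version for dg algebras along the lines of [PSZ] in [E, Theorem 6.9]. Hara and Wemyss prove related classification results by choosing an extremal element of a finite poset [HW]. For silting-discrete algebras, their method uses mutation of simple-minded collections and the correspondences of [KY].

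The proofs of Corollary B in [PSZ] and [AMY] rest on the work of Qiu and Woolf [QW]. In [PSZ], the manifold is given a regular, totally normal CW cellular stratification. It is then replaced by the classifying space of its poset of strata [FMT], which is contractible by the argument of [BPP].

### What is new

1. **A self-contained proof of Theorem A** (Section 3). It uses none of the results listed above. It involves no torsion pairs, HRS tilts, $\tau$-tilting modules or simple-minded collections. It constructs no auxiliary t-structure, and does not even need to know that a silting object defines one. The whole argument is that *a silting object which is maximal inside an aisle determines that aisle*.

2. **A direct proof of Corollary B** (Section 4). It uses only Theorem A, Bridgeland's foundational paper [B] and standard topology. We show that every compact subset of $\operatorname{Stab}(\mathsf D)$ lies in an open subset diffeomorphic to $\mathbb R^{2n}$. It follows that $\operatorname{Stab}(\mathsf D)$ is itself diffeomorphic to $\mathbb R^{2n}$. To my knowledge, this strengthening is new in this generality.

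### Sources of ideas

Lemma 2 is the silting mutation of Aihara and Iyama [AI], reproved here in a few lines. The key step, Lemma 3, is an analogue for aisles of two known statements: one can mutate a silting object towards a comparable silting object [AI, Proposition 2.36], and a support $\tau$-tilting module towards a comparable torsion class [DIJ, §3]. The choice of an extremal element is in the spirit of [HW]. The chamber description in Lemma 4 is standard; compare [QW].

## 2. Definitions

The category $\mathsf D$ is Hom-finite and Krull–Schmidt. We write $\mathsf D^{\le m}$ and $\mathsf D^{\ge m}$ for the complexes with cohomology in the indicated degrees.

A *t-structure* is a pair $(\mathsf X,\mathsf Y)$ of full subcategories with
$$\mathsf Y=\mathsf X^\perp,\qquad \mathsf X={}^\perp\mathsf Y,\qquad \mathsf X[1]\subseteq\mathsf X,$$
such that every object $M$ lies in a triangle $X\to M\to Y\to X[1]$ with $X\in\mathsf X$ and $Y\in\mathsf Y$. Its *aisle* is $\mathsf X$ and its *heart* is $\mathsf H=\mathsf X\cap\mathsf Y[1]$. It is *bounded* if $\mathsf D=\bigcup_i\mathsf X[i]=\bigcup_i\mathsf Y[i]$.

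For $S\in\mathsf K^b(\operatorname{proj}\Lambda)$, put
$$\mathsf X_S=\{M\in\mathsf D:\operatorname{Hom}(S,M[i])=0\text{ for all }i>0\}.$$
This class is closed under extensions and under $[1]$. For example, $\mathsf X_\Lambda=\mathsf D^{\le0}$.

The object $S$ is *silting* if $S\in\mathsf X_S$ and $\operatorname{thick}S=\mathsf K^b(\operatorname{proj}\Lambda)$. Silting objects with the same additive closure are identified, so we may take them to be basic. One writes $S\ge T$ if $T\in\mathsf X_S$. The algebra $\Lambda$ is *silting-discrete* if, for every silting $S$ and every $l\ge0$, only finitely many silting objects $T$ satisfy $S\ge T\ge S[l]$.

An *$S$-approximation* of $M$ is a map $p:S_0\to M$ with $S_0\in\operatorname{add}S$ through which every map $S\to M$ factors. One exists because $\operatorname{Hom}(S,M)$ is finite-dimensional. Complete it to a triangle
$$K\xrightarrow{u}S_0\xrightarrow{p}M\longrightarrow K[1].\tag{1}$$
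The long exact sequence for $\operatorname{Hom}(S,-)$ shows:
$$\text{if $S$ is silting and $M\in\mathsf X_S$, then $K\in\mathsf X_S$.}\tag{2}$$

## 3. Proof of Theorem A

Fix a bounded t-structure $(\mathsf X,\mathsf Y)$ with heart $\mathsf H$. For large $m$, each of the finitely many simple modules $L$ satisfies $L[m]\in\mathsf X$ and $L[-m-1]\in\mathsf Y$. Taking shifts and extensions gives $\mathsf D^{\le-m}\subseteq\mathsf X$ and $\mathsf D^{\ge m+1}\subseteq\mathsf Y$. Thus
$$\mathsf D^{\le-m}\subseteq\mathsf X\subseteq\mathsf D^{\le m}.\tag{3}$$

The following three lemmas hold for every $\Lambda$.

**Lemma 1.** *If $S\in\mathsf X$ is silting, then $\mathsf X_S\subseteq\mathsf X$.*

*Proof.* The objects $C$ with $\operatorname{Hom}(C,\mathsf X_S[i])=0$ for all large $i$ form a thick subcategory. It contains $S$, hence $\Lambda$. So $\mathsf X_S[i]\subseteq\mathsf D^{\le-m}\subseteq\mathsf X$ for large $i$.

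Suppose that $i\ge0$ and $\mathsf X_S[i+1]\subseteq\mathsf X$. For $M\in\mathsf X_S$, (1) and (2) exhibit $M[i]$ as an extension of the objects $S_0[i]$ and $K[i+1]$ of $\mathsf X$. So $\mathsf X_S[i]\subseteq\mathsf X$, and we descend to $i=0$. ∎

**Lemma 2 (mutation).** *Let $S=P\oplus Q$ be a basic silting object with $P$ indecomposable. Let*
$$P'\longrightarrow Q_0\xrightarrow{q}P\longrightarrow P'[1]\tag{4}$$
*be a triangle in which $q$ is a $Q$-approximation. Then $T=P'\oplus Q$ is silting and $\mathsf X_S\subsetneq\mathsf X_T$.*

*Proof.* The triangle gives $\operatorname{thick}T=\operatorname{thick}S$ and $\mathsf X_S\subseteq\mathsf X_T$. Both $Q$ and $P'[1]$ lie in $\mathsf X_S$, the latter as an extension of $P$ and $Q_0[1]$. So $T$ is silting once we know that $\operatorname{Hom}(T,P'[1])=0$.

We have $\operatorname{Hom}(Q,P'[1])=0$, since $q$ is an approximation and $\operatorname{Hom}(Q,Q_0[1])=0$. The group $\operatorname{Hom}(P',P'[1])$ lies in an exact sequence between $\operatorname{Hom}(Q_0,P'[1])=0$ and $\operatorname{Hom}(P,P'[2])=0$, so it vanishes too.

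Finally, $P\notin\operatorname{add}Q$, so the map $P\to P'[1]$ is nonzero. Hence $P'\in\mathsf X_T\setminus\mathsf X_S$. ∎

**Lemma 3.** *If $S\in\mathsf X$ is basic silting and $\mathsf X_S\neq\mathsf X$, then some mutation $T$ of $S$ as in Lemma 2 lies in $\mathsf X$.*

*Proof.* We first choose the summand at which to mutate. By Lemma 1 there is $E\in\mathsf X\setminus\mathsf X_S$. Since $S$ is perfect, there is a largest $i>0$ with $\operatorname{Hom}(S,E[i])\ne0$. Put $M=E[i]$. Then
$$M\in\mathsf X[1]\cap\mathsf X_S,\qquad\operatorname{Hom}(S,M)\neq0.$$

Form the triangle (1), with $S_0$ having as few indecomposable summands as possible. As $S_0\ne0$, we can write $S_0=P\oplus R$ with $P$ indecomposable. Let $\pi:S_0\to P$ be the projection, and let $J$ be the radical of the local algebra $\operatorname{End}(P)$. Then
$$\pi ug\in J\quad\text{for every }g:P\to K.\tag{5}$$
Otherwise $ug:P\to S_0$ would be the inclusion of a complement to $R$. Since $pug=0$, the restriction $p|_R$ would then be a smaller approximation.

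Write $S=P\oplus Q$ and form (4). We must show that $P'\in\mathsf X$, that is, $\operatorname{Hom}(P'[1],N)=0$ for each $N\in\mathsf Y[1]$. Every map from $\mathsf X[1]$ to $N$ is zero. In particular $\operatorname{Hom}(Q_0[1],N)=0$, so (4) identifies $\operatorname{Hom}(P'[1],N)$ with
$$V=\{f:P\to N\mid fq=0\}=\{f:P\to N\mid f\circ\operatorname{Hom}(Q,P)=0\}.$$
The second description shows that $V$ is a right $\operatorname{End}(P)$-module. Suppose $V\ne0$. Since $J$ is nilpotent, there is $0\ne f\in V$ with $fJ=0$.

The map $f\pi u:K\to N$ kills every map $Q\to K$, because $f\in V$. It kills every map $P\to K$, by (5). It therefore kills an $S$-approximation of $K$, and so factors through the cone of that approximation. By (2), applied to $M$ and then to $K$, this cone lies in $\mathsf X_S[1]$, and $\mathsf X_S[1]\subseteq\mathsf X[1]$ by Lemma 1. Hence $f\pi u=0$.

It follows that $f\pi$ factors through $M\in\mathsf X[1]$. So $f\pi=0$, and $f=0$, a contradiction. ∎

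**Proof of Theorem A.** Consider the silting objects $S\in\mathsf X$ with $\Lambda[m]\in\mathsf X_S$. By (3), $\Lambda[m]$ is one of them, and all of them satisfy $\Lambda[-m]\ge S\ge\Lambda[m]$. So there are finitely many. Choose one with $\mathsf X_S$ maximal under inclusion. By Lemmas 2 and 3,
$$\mathsf X=\mathsf X_S.$$

Let $A\in\mathsf H$. Then $\operatorname{Hom}(S,A[i])=0$ for $i>0$ because $A\in\mathsf X_S$, and for $i<0$ because $S\in\mathsf X$ and $A[i]\in\mathsf Y$. So $\operatorname{Hom}(S,-)$ is exact on $\mathsf H$. Since $\Lambda\in\operatorname{thick}S$, it kills no nonzero object of $\mathsf H$. Hence $A$ has length at most $\dim\operatorname{Hom}(S,A)$.

The simple objects of $\mathsf H$ therefore form a basis of $K_0(\mathsf H)\cong K_0(\mathsf D)\cong\mathbb Z^n$, so there are exactly $n$ of them. ∎

The proof places $S$ between $\Lambda[-m]$ and $\Lambda[m]$. So it also shows:

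> **(F)** For each $m$, only finitely many bounded t-structures satisfy (3).

## 4. The stability manifold

In this section $\Lambda$ is silting-discrete. We prove the following strengthening of Corollary B.

**Theorem C.** *Every compact subset of $\operatorname{Stab}(\mathsf D)$ lies in an open subset diffeomorphic to $\mathbb R^{2n}$. Consequently $\operatorname{Stab}(\mathsf D)$ is contractible, and is diffeomorphic to $\mathbb R^{2n}$.*

We will push the compact set out of one chamber at a time, by rotating the central charge of one simple object.

### Facts from [B]

A stability condition $\sigma=(Z,\mathcal P)$ has a central charge $Z:K_0(\mathsf D)\to\mathbb C$ and categories $\mathcal P(\phi)$ of semistable objects of phase $\phi\in\mathbb R$. For an interval $I$, let $\mathcal P(I)$ be the extension closure of the $\mathcal P(\phi)$ with $\phi\in I$. Let $\phi^+_\sigma(E)$ and $\phi^-_\sigma(E)$ be the largest and smallest Harder–Narasimhan phases of $E\neq0$. Put $\mathbb H=\{re^{i\theta}:r>0,\ 0<\theta\le\pi\}$.

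**(S1)** [B, §3, Propositions 2.4 and 5.3]. For each real $a$, the pairs $(\mathcal P(>a),\mathcal P(\le a))$ and $(\mathcal P(\ge a),\mathcal P(<a))$ are bounded t-structures. The first has heart $\mathcal P(a,a+1]$. If $\mathsf H$ is a length heart of a bounded t-structure, the stability conditions with $\mathcal P(0,1]=\mathsf H$ correspond bijectively to the homomorphisms $Z$ sending all simple objects of $\mathsf H$ into $\mathbb H$.

**(S2)** [B, Theorem 1.2, §§6–8]. The space $\operatorname{Stab}(\mathsf D)$ of locally finite stability conditions is topologised by a metric, possibly taking the value $\infty$, for which the functions $\sigma\mapsto\phi^\pm_\sigma(E)$ are continuous. On the component of $\sigma$, the central charge map is a local homeomorphism to the space of those $W:K_0(\mathsf D)\to\mathbb C$ for which $|W(E)|/|Z(E)|$ is bounded on nonzero $\sigma$-semistable objects $E$.

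By Theorem A, every $\mathcal P(a,a+1]$ is a length category, so local finiteness is automatic. The charges of the $n$ simple objects of $\mathcal P(0,1]$ lie in a sector of angle less than $\pi$. Hence $|Z(E)|\ge c\cdot\operatorname{length}(E)$ on this heart for some $c>0$, and every $W$ satisfies the bound in (S2).

Thus $\operatorname{Stab}(\mathsf D)$ is a nonempty complex manifold. If $L_1,\dots,L_n$ are the simple objects of any bounded heart, then
$$z=(z_1,\dots,z_n):\operatorname{Stab}(\mathsf D)\to\mathbb C^n,\qquad z_a(\sigma)=Z_\sigma(L_a),$$
is a local diffeomorphism. Write $\mathsf X(\sigma)=\mathcal P_\sigma(>0)$.

**Lemma 4.** *Let $(\mathsf X,\mathsf Y)$ be a bounded t-structure whose heart $\mathsf H$ has simple objects $L_1,\dots,L_n$.*

*(a) We have $\mathsf X\subseteq\mathsf X(\sigma)$ if and only if $\phi^-_\sigma(L_a)>0$ for all $a$. We have $\mathcal P_\sigma(\ge0)\subseteq\mathsf X$ if and only if $\phi^+_\sigma(L_a)<1$ for all $a$. In particular, both conditions are open.*

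*(b) The chamber $C(\mathsf X)=\{\sigma:\mathsf X(\sigma)=\mathsf X\}$ is open in $z^{-1}(\mathbb H^n)$, and $z$ maps it homeomorphically onto $\mathbb H^n$.*

*(c) If $\mathsf X'\supsetneq\mathsf X$ is another aisle, then some $L_a$ lies in $\mathsf X'[1]$.*

*Proof.* (a) The classes $\mathsf X$ and $\mathsf Y$ are the extension closures of the $L_a[i]$ with $i\ge0$ and with $i<0$, respectively. Also, $\mathcal P_\sigma(\ge0)\subseteq\mathsf X$ is equivalent to $\mathsf Y\subseteq\mathcal P_\sigma(<0)$. Both criteria follow.

(b) Let $\sigma\in C(\mathsf X)$. The $L_a$ are simple in its heart, hence semistable. Choose $0<\varepsilon<1$ below all their phases. For $\tau$ near $\sigma$, all the $L_a$ lie in $\mathcal P_\tau(\varepsilon,1+\varepsilon]$. Nested hearts of bounded t-structures are equal, so this heart is $\mathsf H$, and the $L_a$ are $\tau$-semistable.

If moreover $z(\tau)\in\mathbb H^n$, their phases lie in $(0,1]$. Then $\mathsf H=\mathcal P_\tau(0,1]$, which proves openness. So $z:C(\mathsf X)\to\mathbb H^n$ is a local homeomorphism, and it is bijective by (S1).

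(c) Choose $M\in\mathsf X'[1]\setminus\mathsf X[1]$. Replacing $M$ by its largest shift outside $\mathsf X[1]$, we may assume that also $M\in\mathsf X$. Its zeroth cohomology in $\mathsf H$ is nonzero, so it has a simple quotient $L_a$. By the long exact cohomology sequence, the cone of the resulting map $M\to L_a$ lies in $\mathsf X[1]\subseteq\mathsf X'[1]$. As an extension of $M$ and this cone, $L_a$ lies in $\mathsf X'[1]$. ∎

### Proof of Theorem C

Let $\Omega\subseteq\operatorname{Stab}(\mathsf D)$ be compact. The phases $\phi^\pm$ of the simple $\Lambda$-modules are bounded on $\Omega$. By Lemma 4(a), there is $m$ with
$$\mathsf D^{\le-m}\subseteq\mathsf X(\sigma)\subseteq\mathcal P_\sigma(\ge0)\subseteq\mathsf D^{\le m}\qquad\text{for all }\sigma\in\Omega.$$
By (F), we can list the bounded aisles satisfying (3) as $\mathsf X_0=\mathsf D^{\le m},\mathsf X_1,\dots,\mathsf X_r$, in such a way that $\mathsf X_i\supseteq\mathsf X_j$ implies $i\le j$. Put
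$$U_j=\{\sigma:\mathcal P_\sigma(\ge0)\subseteq\mathsf X_0\ \text{ and }\ \mathsf X(\sigma)\in\{\mathsf X_0,\dots,\mathsf X_j\}\}.$$
Given the first condition, the second is equivalent to "$\mathsf X_i\subseteq\mathsf X(\sigma)$ for some $i\le j$". So $U_j$ is open, by Lemma 4(a).

We have $\Omega\subseteq U_r$. By Lemma 4(a) and (b), $U_0$ is diffeomorphic to a product of $n$ open half-planes, hence to $\mathbb R^{2n}$.

**Claim.** *If $j\ge1$ and $A\subseteq U_j$ is compact, then some diffeomorphism of $\operatorname{Stab}(\mathsf D)$ carries $A$ into $U_{j-1}$.*

*Proof of the claim.* The set $F=U_j\setminus U_{j-1}$ is closed in $U_j$ and contained in $C(\mathsf X_j)$. We describe it in the coordinates $z$ given by the simple objects $L_1,\dots,L_n$ of the heart of $\mathsf X_j$.

For $\sigma\in C(\mathsf X_j)$ we have $\mathcal P_\sigma(>0)\subseteq\mathsf X_0$, and $\mathcal P_\sigma(0)$ is the extension closure of those $L_a[-1]$ for which $z_a(\sigma)$ is real. Hence $F=C(\mathsf X_j)\cap z^{-1}(B)$, where
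$$B=B_1\times\dots\times B_n,\qquad B_a=\begin{cases}\mathbb H&\text{if }L_a\in\mathsf X_0[1],\\ \mathbb H\setminus\mathbb R&\text{otherwise.}\end{cases}$$
By Lemma 4(b), $F$ is open in $z^{-1}(B)$ and $z:F\to B$ is a homeomorphism. By Lemma 4(c), we may assume that $B_1=\mathbb H$.

Let $A'\subseteq F$ consist of the points obtained from points of $A\cap F$ by rotating $z_1$ to any argument in $[\arg z_1,\pi]$. It is compact, being a continuous image of $(A\cap F)\times[0,1]$. Choose a smooth function $\rho\ge0$ with compact support in $U_j$ and with $\rho=1$ on $A'$. The compactly supported vector field
$$\dot z_1=\sqrt{-1}\,\rho\,z_1,\qquad\dot z_2=\dots=\dot z_n=0$$
on $\operatorname{Stab}(\mathsf D)$ has a global flow $\Phi_t$, which preserves $U_j$. We show that $\Phi_\pi(A)$ misses $F$.

Suppose that $\sigma\in A$ and $\Phi_\pi(\sigma)\in F$. The set $I=\{t\in[0,\pi]:\Phi_t(\sigma)\in F\}$ is closed and contains $\pi$. A point of $B$ stays in $B$ when $\arg z_1$ is decreased slightly, and $F$ is open in $z^{-1}(B)$. So whenever $I$ contains some $t>0$, it contains all slightly smaller times. Hence $I=[0,\pi]$.

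The trajectory therefore starts in $A\cap F$ and stays in $F$, with $\arg z_1$ nondecreasing. So it stays in $A'$, where $\rho=1$. Then $\arg z_1$ increases by $\pi$ while remaining in $(0,\pi]$, which is impossible. This proves the claim.

Applying the claim for $j=r,\dots,1$ gives a diffeomorphism $\Psi$ with $\Psi(\Omega)\subseteq U_0$. Thus $\Omega\subseteq\Psi^{-1}(U_0)\cong\mathbb R^{2n}$, which is the first assertion.

In particular, $\operatorname{Stab}(\mathsf D)$ is path connected and all its homotopy groups vanish. It is a metrisable manifold, so it is contractible by Whitehead's theorem. This proves Corollary B.

Finally, the Brown–Stallings theorem (see [M]) says that a paracompact smooth manifold is diffeomorphic to $\mathbb R^d$ if each of its compact subsets lies in an open subset diffeomorphic to $\mathbb R^d$. This gives the last assertion. ∎
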